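\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Envy-free multi-cake division]{Envy-free multi-cake division for any number of players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Keywords: fair division, envy-free, Sperner's lemma, product of simplices, $d$-intervals}

\begin{abstract}
Cloutier, Nyman and Su asked how finely $m$ cakes must be cut so that $p$ players with linked preferences can all receive most-preferred selections of one piece from each cake, with no piece used twice. We show that the least total number of cuts is exactly $3(p-1)$ for two cakes and exactly $7(p-1)$ for three cakes. If all cakes must have the same number of pieces, that number is $(1+o(1))\,m(p-1)$ as $m\to\infty$, uniformly in $p$. Our method also shows that the piercing number of a family of separated $3$-intervals is at most four times its matching number. This is sharp, and improves the factor six in the Tardos--Kaiser theorem. The main tool is a Sperner lemma for products of simplices in which the pieces of one cake serve as the owners of an owner-labeling.
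\end{abstract}

\maketitle

\section{Introduction}

Since Steinhaus \cite{steinhaus}, a cake has been the standard model of a divisible good. For a single cake the existence of envy-free divisions is well understood: with $p-1$ cuts, each of $p$ players can be given a piece that she likes at least as much as any other \cite{stromquist,su}.

Cloutier, Nyman and Su \cite{cns} considered several cakes over which preferences are \emph{linked}. Suppose, for instance, that $p$ research groups share a microscope and a sequencer for a day. The schedule of each instrument is cut into slots, and every group needs one slot on each. Which microscope slot a group wants may depend on which sequencer slot comes with it. A choice of one piece from each cake is a \emph{piece selection}, and we want a division in which the players have most-preferred piece selections that are pairwise disjoint. Pieces may be left over.

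Say that $(k_1,\dots,k_m)$ \emph{suffices} for $p$ players if, whatever their preferences, there is such a division with the $i$-th cake cut into $k_i$ pieces. Let $C(p,m)$ be the least total number of cuts $\sum_i(k_i-1)$ that suffices, and let $K(p,m)$ be the least $k$ for which $(k,\dots,k)$ suffices. It is shown in \cite{cns} that $(2,3)$ and $(4,4,4)$ suffice for two players, while $(2,2)$ and $(3,3,3)$ do not. That paper ends by asking how many pieces are needed for arbitrary numbers of players and cakes.

Lebert, Meunier and Carbonneaux \cite{lmc} proved that $K(2,m)\le m(m-1)+1$ for $m\ge2$ and that $K(3,2)\le5$. Nyman, Su and Zerbib \cite{nsz} showed how to satisfy some of the players in a larger group. The closest earlier work is by Aharoni, Berger, Briggs, Segal-Halevi and Zerbib \cite{abbsz}. For two cakes they showed that $(2p-1,2p-1)$ suffices, that $(p,p^2-p/2)$ suffices for even $p$, and that $(p,2p-2)$ does not suffice.

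In this paper we determine the number of cuts for two and for three cakes:
\[
C(p,2)=3(p-1),\qquad C(p,3)=7(p-1)\qquad\text{for every }p\ge2.
\]
These values are attained by $(p,2p-1)$ and by $(p,2p-1,4p-3)$. The first closes the gap between linear and quadratic left in \cite{abbsz}. We show that $(p+1,2p-2)$ suffices as well, which settles the two-cake problem completely for up to four players. For many cakes we answer the question of \cite{cns} asymptotically: as $m\to\infty$, uniformly in $p\ge2$,
\[
K(p,m)=(1+o(1))\,m(p-1),\qquad C(p,m)=(1+o(1))\,m^2(p-1).
\]

The method applies outside fair division. Tardos \cite{tardos} and Kaiser \cite{kaiser} proved that the piercing number $\tau$ and matching number $\nu$ of a family of separated $d$-intervals satisfy $\tau\le(d^2-d)\nu$. This is sharp for $d=2$, and it is the best general bound recorded in the survey \cite{mz}. We lower it for every $d\ge3$. For $d=3$ we obtain the exact answer, $\tau\le4\nu$.

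The usual approach to these problems finds a cell whose labels surround the center of a polytope, and then rounds the resulting fractional matching. That approach cannot give our exact results, because a fractionally balanced hypergraph with sides of sizes $p$, $p$ and $2p-1$ need not have a matching larger than $\lceil 4p/5\rceil$ \cite{abbsz}. Our idea is to add the cakes one at a time. If the cakes already present use $D$ cuts, we cut the new one into $D+1$ pieces and let these pieces own the $D+1$ vertices of a full cell. Distinct vertices then use distinct pieces of the new cake, and nothing has to be rounded.

\section{The Polytope of Divisions and Sperner Systems}

Write $[k]=\{1,\dots,k\}$ and fix a \emph{type} $\kk=(k_1,\dots,k_d)$. A \emph{division} cuts the $i$-th of $d$ unit intervals into $k_i$ consecutive pieces, some of which may be \emph{empty}, that is, of length zero. The lengths of the pieces identify the divisions with the points of a product of simplices $P(\kk)$, the \emph{polytope of divisions}. Its vertices correspond to the piece selections $e\in[k_1]\times\dots\times[k_d]$. Two selections are \emph{disjoint} if they differ in every coordinate.

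We identify a face of $P(\kk)$ with its vertex set $F=S_1\times\dots\times S_d$, where $\emptyset\ne S_i\subseteq[k_i]$. Then $\dim F=\sum_i(|S_i|-1)$, and a facet of $F$ is obtained by deleting one element from some $S_i$ with $|S_i|\ge2$.

Our assumptions on preferences are those of \cite{cns}. In each division a player \emph{prefers} at least one selection, meaning that she finds no other selection better. Moreover:
\begin{enumerate}
\item what she prefers does not depend on the choices of the others;
\item a preferred selection contains no empty piece;
\item the divisions in which she prefers a given selection form a closed set.
\end{enumerate}
By (2), a type that suffices still suffices when its entries are increased, since the extra pieces can be left empty.

A \emph{Sperner labeling} of a triangulation of $P(\kk)$ assigns to each vertex $x$ of the triangulation a selection with no empty piece in the division $x$. Equivalently, the label is a vertex of the smallest face containing $x$. We say that $\kk$ \emph{forces} $n$ if, for every triangulation and every Sperner labeling, some simplex has $n$ pairwise disjoint selections among its labels.

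The players themselves can be treated as one more cake.

\begin{prop}\label{players}
If $(p,k_1,\dots,k_m)$ forces $p$, then $(k_1,\dots,k_m)$ suffices for $p$ players.
\end{prop}

\begin{proof}
Triangulate $P(p)\times P(k_1,\dots,k_m)$. At a vertex $(\lambda,x)$, choose a player $j$ with $\lambda_j>0$ and a selection $e$ that she prefers in $x$, and use the label $(j,e)$. By (2) this is a Sperner labeling. So some simplex carries labels $(1,e_1),\dots,(p,e_p)$ with $e_1,\dots,e_p$ pairwise disjoint.

Let the mesh tend to zero, and pass to a subsequence along which $e_1,\dots,e_p$ are constant and the simplices converge to a point $(\lambda,x)$. By (3), each player $j$ prefers $e_j$ in $x$.
\end{proof}

To argue by induction on the number of cakes we need an algebraic form of a Sperner labeling. All chains and homology groups below have coefficients modulo $2$. Thus a $t$-simplex is a set of $t+1$ elements, a $t$-chain is a formal sum of $t$-simplices, and $\partial$ is the usual boundary operator. A map on vertices induces a map on chains that commutes with $\partial$; it sends a simplex to zero if two of its vertices have the same image.

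A \emph{Sperner system} of type $\kk$ assigns to each face $F$ of $P(\kk)$ a $(\dim F)$-chain $c(F)$, whose simplices are subsets of $F$, so that
\begin{equation}\label{system}
c(\{e\})=\{e\}\qquad\text{and}\qquad
\partial c(F)=\sum_{G\text{ a facet of }F}c(G)\quad\text{if }\dim F\ge1.
\end{equation}
The system is \emph{$n$-free} if no simplex in any of its chains contains $n$ pairwise disjoint selections.

\begin{lem}\label{basic}
\textup{(a)} If there is no $n$-free Sperner system of type $\kk$, then $\kk$ forces $n$.

\textup{(b)} Let $F=S_1\times\dots\times S_d$ be a face in which at most one $S_i$ has more than one element. Then in every Sperner system $c(F)$ is the single simplex $F$.
\end{lem}

\begin{proof}
(a) Given a Sperner labeling, let $c(F)$ be the image under the labeling of the sum of all $(\dim F)$-simplices of the triangulation that lie in $F$. The boundary of this sum is the total of the corresponding sums for the facets of $F$. So $c$ is a Sperner system. One of its simplices therefore contains $n$ pairwise disjoint selections, and it is the label set of a simplex of the triangulation.

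(b) Since $|F|=\dim F+1$, the chain $c(F)$ is either $F$ or $0$. For $\dim F\ge1$, induction and \eqref{system} give $\partial c(F)=\partial F\neq0$.
\end{proof}

\section{A Cake as an Owner-Labeling}

In the argument of Simmons \cite{su}, a $D$-dimensional triangulation is labeled by $D+1$ owners so that the vertices of each simplex have different owners. In \cite{nsz} this is done on the polytope of divisions, with $D+1$ players as the owners. We want the pieces of a new cake to be the owners, although in a given division some of them may not be chosen at all. So we first restrict to the simplices in which all of them are chosen, and then assign owners one dimension at a time.

The tool is the following form of the standard acyclic carrier argument. Its use here was suggested by the topological colorful Helly theorem of Kalai and Meshulam \cite{km}.

Suppose that the selections have been colored with $q$ colors. Call a simplex \emph{complete} if it contains a selection of every color.

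\begin{lem}\label{carrier}
Suppose that each complete simplex $\sigma$ is assigned a nonempty simplicial complex $M(\sigma)$ whose reduced homology vanishes in all degrees below $D$, and that $M(\tau)\subseteq M(\sigma)$ whenever $\tau\subseteq\sigma$ are complete. Then there are linear maps $\Psi$ from $(q-1+t)$-chains to $t$-chains, for $0\le t\le D$, such that:
\begin{enumerate}
\item[(i)] $\Psi\sigma=0$ if $\sigma$ is not complete;
\item[(ii)] if $\sigma$ is complete, then $\Psi\sigma$ is a chain in $M(\sigma)$, and it is a single vertex when $t=0$;
\item[(iii)] $\partial\Psi\sigma=\Psi\partial\sigma$ when $t\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\Psi$ on simplices that are not complete by (i). Their facets are not complete either, so (iii) holds for them. For complete $\sigma$ we use induction on $t$. When $t=0$, choose any vertex of $M(\sigma)$.

When $1\le t\le D$, the chain $z=\Psi\partial\sigma$ is already defined and lies in $M(\sigma)$. If $t=1$, exactly one color is repeated in $\sigma$, so $\sigma$ has exactly two complete facets and $z$ is a sum of two vertices, possibly equal. If $t\ge2$, then $\partial z=\Psi\partial\partial\sigma=0$. In both cases $z$ is a reduced cycle of degree $t-1<D$. Let $\Psi\sigma$ be a chain in $M(\sigma)$ with boundary $z$.
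\end{proof}

We shall use the standard fact that the join of $q$ nonempty finite sets of points has vanishing reduced homology in all degrees below $q-1$.

\begin{thm}\label{doubling}
Let $n\ge2$, let $\kk=(k_1,\dots,k_d)$, and put $D=\sum_i(k_i-1)$. If there is no $n$-free Sperner system of type $\kk$, then there is none of type $(k_1,\dots,k_d,D+1)$.
\end{thm}

\begin{proof}
Suppose that $c$ is an $n$-free system of the larger type. Color each selection by its last coordinate, so that there are $q=D+1$ colors. For complete $\sigma$, let $M(\sigma)$ consist of the subsets of $\sigma$ in which no color is repeated. This is the join of the $D+1$ color classes of $\sigma$, so Lemma \ref{carrier} applies and provides a map $\Psi$.

Let $\pi$ be the map that forgets the last coordinate. For a face $F$ of $P(\kk)$, put
\[
c'(F)=\pi\,\Psi\,c\bigl(F\times[D+1]\bigr).
\]
The chain on which $\Psi$ acts has dimension $q-1+\dim F$, and $\dim F\le D$. Hence $c'(F)$ is a well-defined $(\dim F)$-chain, and its simplices are subsets of $F$.

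We check \eqref{system}. If $F=\{e\}$, then by Lemma \ref{basic}(b) the chain $c(F\times[D+1])$ is a single complete simplex, and $\pi\Psi$ sends it to $\{e\}$. Now let $\dim F\ge1$. The facets of $F\times[D+1]$ are the faces $G\times[D+1]$, with $G$ a facet of $F$, and the faces $F\times([D+1]\setminus\{b\})$. Faces of the second kind contain no complete simplex. So (i) and (iii) give $\partial c'(F)=\sum_Gc'(G)$.

Finally, each simplex of $c'(F)$ has the form $\pi(W)$, where $W\in M(\sigma)$ and $\sigma$ occurs in a chain of $c$. The elements of $W$ have distinct last coordinates. If $\pi(W)$ contained $n$ pairwise disjoint selections, their preimages in $W\subseteq\sigma$ would be pairwise disjoint too, which is impossible. Thus $c'$ is an $n$-free system of type $\kk$, a contradiction.
\end{proof}

\begin{cor}\label{powers}
For $n\ge2$ and $d\ge2$, there is no $n$-free Sperner system of type
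\[
\bigl(n,\ n,\ 2n-1,\ 4n-3,\ \dots,\ 2^{d-2}(n-1)+1\bigr),
\]
where there are $d$ entries. In particular, this type forces $n$.
\end{cor}

\begin{proof}
By Lemma \ref{basic}(b), the top chain of a system of type $(n)$ is a simplex of $n$ pairwise disjoint selections, so the system is not $n$-free. Apply Theorem \ref{doubling} $d-1$ times. The number $D$ starts at $n-1$ and doubles at each step. The last assertion follows from Lemma \ref{basic}(a).
\end{proof}

A similar doubling occurs in the problem of equipartitioning masses by hyperplanes \cite{ramos}.

\section{Divisions of Two Cakes}

\subsection{Too few cuts}

We begin with a counterexample, which works for any number of cakes. Let $L(m)$ be the length of the shortest word over $[m]$ that contains every permutation of $[m]$ as a subsequence. The problem of finding $L(m)$ is due to Karp; see \cite{ev}. For example, the word $121$ shows that $L(2)=3$.

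\begin{thm}\label{lower}
Given $p\ge2$ players and $m$ cakes, if $\sum_i(k_i-1)<(p-1)L(m)$, then $(k_1,\dots,k_m)$ does not suffice. This remains true if each player has a continuous, monotone utility that depends only on the pieces she receives.
\end{thm}

\begin{proof}
Put $r=p-1$ and $N=\sum_i(k_i-1)$. Rescale every cake to be a copy of $[0,r]$, so that pieces of different cakes can be compared as subsets of one line. Call $W_j=[j-1,j]$ the $j$-th \emph{window}, and put $\delta=1/(3(N+1))$. For a selection $J=(J_1,\dots,J_m)$ of intervals, let
\[
\beta(J)=\frac{\delta}{mr}\sum_i|J_i|\in[0,\delta],
\]
and give the players the utilities
\begin{align*}
u_j(J)&=|J_1\cap\dots\cap J_m\cap W_j|+\beta(J)\qquad(1\le j\le r),\\
u_p(J)&=\max_{1\le j\le r}\,|(J_1\cup\dots\cup J_m)\cap W_j|+\beta(J).
\end{align*}
Thus player $j\le r$ wants her pieces to overlap inside her own window, and the last player wants his pieces to cover some window. These utilities are continuous and monotone, and they increase strictly when an empty piece is replaced by a nonempty one. So assumptions (1)--(3) hold.

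Fix any division. We claim that some selection covers a whole window. Since $N<rL(m)$, some window $W$ has fewer than $L(m)$ cuts in its interior. List these cuts from left to right, breaking ties arbitrarily, and record the cake to which each belongs. The resulting word $w$ fails to contain some permutation $i_1i_2\cdots i_m$ as a subsequence.

Start at the left end of $W$ and at the beginning of $w$. At step $s$, advance to the next occurrence of $i_s$ in $w$, and to the cut that it records. The open interval just traversed contains no cut of cake $i_s$. It therefore lies in one piece of that cake, and we select this piece. At some step $s\le m$ there is no next occurrence. We then advance to the right end of $W$ and select a piece of cake $i_s$ in the same way. Choosing arbitrary pieces of the remaining cakes proves the claim.

Now let $J$ be any selection preferred by the last player. By the claim $u_p(J)\ge1$, so there is a window $W_j$ that $J$ covers except for a set of length at most $\delta$. Let $J'$ be any selection preferred by player $j$. The cuts split $W_j$ into at most $N+1$ intervals, each of which lies in one piece of every cake. Hence $u_j(J')\ge1/(N+1)=3\delta$, and so
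\[
|J'_1\cap\dots\cap J'_m\cap W_j|\ge2\delta.
\]
This set must meet some $J_i$ in positive length. Then $J_i$ and $J_i'$ are the same piece of cake $i$, so $J$ and $J'$ are not disjoint.
\end{proof}

\subsection{Two cakes, $p$ and $2p-1$ pieces}

For two cakes the bound of Theorem \ref{lower} is attained.

\begin{thm}\label{two}
Given $p\ge2$ players and $2$ cakes, there is a division of one cake into $p$ pieces and the other into $2p-1$ pieces in which the players have disjoint envy-free piece selections. Fewer cuts do not suffice, however they are distributed. Thus $C(p,2)=3(p-1)$.
\end{thm}

\begin{proof}
By Corollary \ref{powers}, the type $(p,p,2p-1)$ forces $p$. Apply Proposition \ref{players}. The lower bound is Theorem \ref{lower} with $L(2)=3$.
\end{proof}

Note that in this division the first cake is handed out in full.

\subsection{Moving a cut from one cake to the other}

A second distribution of the $3(p-1)$ cuts also works. The extra piece of the first cake is used as a wild card, and this makes up for the missing owner.

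\begin{thm}\label{trade}
Given $p\ge2$ players and $2$ cakes, the type $(p+1,2p-2)$ suffices.
\end{thm}

\begin{proof}
Put $D=2p-2$. By Proposition \ref{players} and Lemma \ref{basic}(a), it is enough to show that there is no $p$-free Sperner system of type $(p,p+1,D)$. Suppose that $c$ is one. We shall construct a $p$-free system of type $(p,p)$, contradicting Corollary \ref{powers}.

Write the selections as $(j,a,b)$ with $j\in[p]$, $a\in[p]\cup\{*\}$ and $b\in[D]$. Give $(j,a,b)$ the color $b$ if $a\ne*$, and the color $*$ if $a=*$. There are $q=D+1$ colors.

\emph{The complexes $M(\sigma)$.} Let $\sigma$ be complete, let $E_b$ be its set of elements of color $b$, and let $Q$ be the join of $E_1,\dots,E_D$. Consider an element $z=(j,*,b)$ of $\sigma$. For each $a$ that occurs as the second coordinate of an element of $E_b$, introduce a new vertex $z_a$. Let $T_z$ consist of the full simplex on these new vertices, together with an edge from each $e\in E_b$ to the vertex $z_a$ for which $a$ is the second coordinate of $e$. This is a simplex with pendant edges, so it is contractible.

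Let $M_z$ be the join of $T_z$ with all the sets $E_{b'}$, $b'\ne b$. It is contractible and contains $Q$. Define $M(\sigma)$ to be the union of the $M_z$ over all $z\in\sigma$ of color $*$. This complex grows with $\sigma$.

Any two of the $M_z$ meet exactly in $Q$, whose reduced homology vanishes below degree $D-1$. Adding the $M_z$ one at a time and using the Mayer--Vietoris sequence, we find that the reduced homology of $M(\sigma)$ vanishes below degree $D$. So Lemma \ref{carrier} provides a map $\Psi$.

\emph{The new system.} Define $\pi(j,a,b)=(j,a)$ for $a\ne*$, and $\pi(z_a)=(j,a)$ for $z=(j,*,b)$. For a face $F=I\times A$ of $P(p,p)$, put
\[
F^+=I\times(A\cup\{*\})\times[D],\qquad c'(F)=\pi\,\Psi\,c(F^+).
\]
We have $\dim F^+=q-1+\dim F$ and $\dim F\le D$. So $c'(F)$ is a well-defined $(\dim F)$-chain, and its simplices are subsets of $F$.

A facet of $F^+$ that is not of the form $G^+$, with $G$ a facet of $F$, omits $*$, or some $b\in[D]$, or the only element of $A$. Such a facet contains no complete simplex. Hence $\partial c'(F)=\sum_Gc'(G)$ when $\dim F\ge1$.

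If $F=\{(j,a)\}$, we must show that $c(F^+)$ has an odd number of complete simplices. These are exactly its simplices that contain $\rho=\{(j,a)\}\times[D]$. So the parity of their number is the coefficient of $\rho$ in $\partial c(F^+)$. The only facet of $F^+$ containing $\rho$ is $\rho$ itself, and $c(\rho)=\rho$ by Lemma \ref{basic}(b). The coefficient is therefore $1$, and $c'$ is a Sperner system.

\emph{The new system is $p$-free.} Otherwise there are a simplex $\sigma$ occurring in $c$, an element $z=(j,*,b)\in\sigma$, and a simplex $W\in M_z$ with $p$ vertices that $\pi$ maps to $p$ pairwise disjoint pairs.

If $W$ has no new vertex, then its elements have distinct third coordinates, so they are $p$ pairwise disjoint selections in $\sigma$. If $W$ has a new vertex $z_a$, it has only one, because the images of the new vertices share the first coordinate $j$. Also $W$ contains no element of $E_b$, since an element of $E_b$ adjacent to $z_a$ has second coordinate $a$. Replacing $z_a$ by $z$ again gives $p$ pairwise disjoint selections in $\sigma$. Both cases contradict the choice of $c$.
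\end{proof}

\begin{cor}\label{small}
For $2\le p\le4$, the type $(k_1,k_2)$ suffices for $p$ players if and only if $k_1,k_2\ge p$ and $k_1+k_2\ge3p-1$. In particular, $K(3,2)=4$ and $K(4,2)=6$.
\end{cor}

\begin{proof}
Each cake obviously needs $p$ pieces, and the condition on the sum is Theorem \ref{lower}. For $p\le4$, the minimal pairs satisfying the conditions are, up to order, $(p,2p-1)$ and $(p+1,2p-2)$.
\end{proof}

\section{Three or More Cakes}

\subsection{Three cakes}

One more application of Theorem \ref{doubling} again meets the lower bound.

\begin{thm}\label{three}
Given $p\ge2$ players and $3$ cakes, there is a division of the cakes into $p$, $2p-1$ and $4p-3$ pieces in which the players have disjoint envy-free piece selections. Fewer cuts do not suffice, however they are distributed. Thus $C(p,3)=7(p-1)$.
\end{thm}

\begin{proof}
By Corollary \ref{powers}, the type $(p,p,2p-1,4p-3)$ forces $p$, and Proposition \ref{players} gives the division.

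For the lower bound we need the known fact that $L(3)\ge7$. Suppose that a word of length at most $6$ contains all permutations of $a,b,c$, and let $c$ be the letter whose first occurrence comes last. At least two letters precede this occurrence. Both $ab$ and $ba$ must follow it, which takes three letters other than $c$. So $c$ occurs only once, in the third position. But $abc$ and $bac$ cannot both end there. Now apply Theorem \ref{lower}.
\end{proof}

For two players this uses $(2,3,5)$, with seven cuts in place of the nine in \cite{cns}.

\subsection{Many cakes}

For $m$ cakes, Corollary \ref{powers} gives $C(p,m)\le(2^m-1)(p-1)$. When $m\ge5$, the fractional method of \cite{abbsz,lmc} does better. We include this routine argument in order to show that Theorem \ref{lower} is asymptotically sharp. It rests on two published results.

\begin{thm}[De Loera--Peterson--Su \cite{dps}]\label{dps}
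Given a Sperner labeling of a triangulation of a polytope $P$, the piecewise-linear map $P\to P$ that sends each vertex of the triangulation to its label is surjective.
\end{thm}

For a finite hypergraph $H$, let $w^*(H)$ be the minimum of $\sum_{e\in H}f(e)$ over the nonnegative functions $f$ on $H$ such that $\sum_{e'\in H}f(e')\,|e\cap e'|\ge1$ for all $e\in H$.

\begin{thm}[Aharoni--Berger--Meshulam \cite{abm}]\label{abm}
If finite hypergraphs $H_1,\dots,H_n$ satisfy $w^*(\bigcup_{j\in I}H_j)>|I|-1$ for every nonempty $I\subseteq[n]$, then there are pairwise disjoint edges $e_j\in H_j$, $j\in[n]$.
\end{thm}

\begin{prop}\label{fractional}
Let $k=m(n-1)+1$. The type $(n,k,\dots,k)$, with $m$ entries equal to $k$, forces $n$.
\end{prop}

\begin{proof}
By Theorem \ref{dps}, the center of the polytope is a convex combination of the labels $(j,e)$ of one simplex. Call the coefficients $\gamma(j,e)$. Each $j\in[n]$ has total weight $1/n$, and each piece of each of the other $m$ cakes has total weight $1/k$. Regard $e$ as a set of $m$ pieces, and let $H_j=\{e:\gamma(j,e)>0\}$. If $f$ satisfies the constraints defining $w^*(\bigcup_{j\in I}H_j)$, then
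\[
\frac{|I|}{n}\le\sum_{j\in I}\sum_{e\in H_j}\gamma(j,e)\sum_{e'}f(e')\,|e\cap e'|\le\frac mk\sum_{e'}f(e').
\]
Hence $\sum_{e'} f(e')\ge|I|k/(mn)>|I|(n-1)/n\ge|I|-1$, and Theorem \ref{abm} applies.
\end{proof}

Kleitman and Kwiatkowski \cite{kk} proved that for every $\eps>0$ there is a constant $c_\eps$ with $L(m)\ge m^2-c_\eps m^{7/4+\eps}$ for all $m$.

\begin{thm}\label{many}
Given $p\ge2$ players and $m$ cakes,
\[
(p-1)L(m)\ \le\ C(p,m)\ \le\ m\bigl(K(p,m)-1\bigr)\ \le\ (p-1)m^2.
\]
Consequently, for every $\eps>0$, both
\[
\frac{K(p,m)-1}{m(p-1)}\qquad\text{and}\qquad\frac{C(p,m)}{m^2(p-1)}
\]
lie between $1-c_\eps m^{-1/4+\eps}$ and $1$.
\end{thm}

\begin{proof}
The first inequality is Theorem \ref{lower}, and the second holds by definition. The third follows from Propositions \ref{players} and \ref{fractional}. The last assertion follows from the bound on $L(m)$.
\end{proof}

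\section{Piercing $d$-Intervals}

Fix $d$ disjoint lines. A \emph{separated $d$-interval} is a union of $d$ nonempty compact intervals, one on each line. For a finite family of them, $\nu$ is the largest number of pairwise disjoint members, and $\tau$ is the least number of points that together meet every member.

\subsection{Three lines, three points}

Gy\'arf\'as and Lehel showed that pairwise intersecting separated $3$-intervals can be pierced by four points, and may need four; see \cite{gl}. For completeness we give an example.

\begin{prop}\label{example}
For every $r\ge1$ there is a finite family of separated $3$-intervals with $\nu=r$ and $\tau\ge4r$.
\end{prop}

\begin{proof}
By taking $r$ disjoint translates we may assume $r=1$. Let $X=[0,11]$, and let $Y_t=[2t,2t+1]$ for $t=1,\dots,4$. For $i=1,2,3$, let $\mathcal A_i$ have four members, the $t$-th consisting of $X$ on line $i$ and $Y_t$ on both other lines. Let $\mathcal B$ consist of all $(J_1,J_2,\{12\})$ such that $J_1,J_2\subseteq X$ have endpoints in $\frac14\mathbb Z$ and $J_1\cup J_2$, as a set of reals, meets every $Y_t$.

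A member of $\mathcal A_i$ meets every member whose $i$-th component lies in $X$. Members of $\mathcal B$ meet each other on line $3$, and they meet the members of $\mathcal A_3$ on line $1$ or $2$. So the union of the four classes has $\nu=1$.

Suppose that three points pierce it. The four members of $\mathcal A_i$ are pairwise disjoint off line $i$, so the points must be $x_1,x_2,x_3\in X$, with $x_i$ on line $i$. By symmetry assume $x_1\le x_2$. If $x_2\le1$ or $x_1\ge10$, take $J_1=J_2=[2,9]$. Otherwise let $s$ be the largest multiple of $\frac14$ less than $\min(x_2,10)$, and take $J_1=[s+\frac12,11]$ and $J_2=[0,s]$. In each case $(J_1,J_2,\{12\})$ belongs to $\mathcal B$ and avoids all three points.
\end{proof}

\subsection{An improvement of the Tardos--Kaiser theorem}

We now show that this example is extremal for every value of $\nu$. The passage from labelings to piercing sets is the standard one; see \cite{mz}.

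\begin{thm}\label{intervals}
For $d\ge2$, every finite family of separated $d$-intervals satisfies
\[
\tau\le\min\bigl(2^{d-1},\ d^2-2d+2\bigr)\,\nu.
\]
In particular, separated $3$-intervals satisfy $\tau\le4\nu$, and this is sharp for every $\nu$. They can always be pierced using at most $\nu$, $\nu$ and $2\nu$ points on the three lines.
\end{thm}

\begin{proof}
Assume that the family is nonempty, and put $n=\nu+1$. We claim that if $\kk$ forces $n$, then the family can be pierced using at most $k_i-1$ points on line $i$ for each $i$.

Suppose not. Rescale so that all components lie in $(0,1)$, and regard the lines as cakes. For a selection $e$, let $U_e$ be the set of divisions in which some member of the family lies in the interiors of the pieces of $e$. These sets are open. They cover $P(\kk)$, because the cuts of a division never pierce the family.

Choose $\eta>0$ such that every ball of radius $\eta$ in $P(\kk)$ lies in some $U_e$, and take a triangulation of mesh less than $\eta$. Label each vertex $x$ by a selection $e$ such that $U_e$ contains the ball of radius $\eta$ about $x$. The pieces of $e$ are nonempty in $x$, so this is a Sperner labeling. Some simplex therefore has pairwise disjoint labels $e_1,\dots,e_n$, and any of its vertices lies in $U_{e_1}\cap\dots\cap U_{e_n}$. This gives $n$ pairwise disjoint members of the family, a contradiction.

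The type in Corollary \ref{powers} uses $\nu,\nu,2\nu,\dots,2^{d-2}\nu$ points, which is $2^{d-1}\nu$ in all. The type in Proposition \ref{fractional}, with $m=d-1$, uses $\nu+(d-1)^2\nu$ points. Sharpness for $d=3$ is Proposition \ref{example}.
\end{proof}

For $d=3,4,5$ the constants are $4,8,16$, in place of the constants $6,12,20$ of \cite{kaiser}.

\section{Discussion and Open Questions}

We have found the exact number of cuts needed for two and three cakes, and the asymptotic number of cuts and of pieces for many cakes, in each case for every number of players. We have not determined $K(p,m)$ exactly in general. For two cakes and $p\ge3$, Theorems \ref{lower} and \ref{trade} give
\[
\left\lceil\frac{3p-1}{2}\right\rceil\le K(p,2)\le2p-2.
\]
Does the criterion of Corollary \ref{small} hold for all $p$? If so, the lower bound here is the truth. The first open case is that of five players and two cakes with seven pieces each. The proof of Theorem \ref{trade} does not extend directly to two wild cards, because both may be chosen together with the same piece of the second cake.

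For $m\le3$ we have shown that $C(p,m)=(p-1)L(m)$, and Theorem \ref{many} shows that this formula is asymptotically correct. Does it hold for every $m$? Since $L(4)=12$ (see \cite{ev}), our bounds for four cakes are $12(p-1)\le C(p,4)\le15(p-1)$.

Finally, we ask whether the bound $\tau\le8\nu$ is sharp for separated $4$-intervals.

\end{document}
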